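# The pentagon identity over a local field is Lyness's five-cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoufalidis and Kashaev showed that, for every local field $F$, the function $\varphi(\alpha,x)=\alpha(1+x)$ on $\widehat{F^\times}\times F^\times$ is a quantum dilogarithm. We give a proof without delta functions or Jacobians. After a Fourier transform in $\alpha$ alone, the operator "Fourier transform, then multiply by $\varphi$" becomes the substitution $(s,t)\mapsto(t,(1+t)/s)$. This substitution preserves Haar measure and has order five, which gives the pentagon identity. The same substitution proves the version with angles.

## 1. Statements and background

Let $F$ be a local field of any characteristic, with module $|\cdot|$ and additive Haar measure $d_Fx$. Give $B=F^\times$ the Haar measure $dx=d_Fx/|x|$. **All integrals over $B$ use this multiplicative measure.** Give the dual group $\hat B$ the dual measure, and put $A=\hat B\times B$.

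We write $X=(\alpha,x)$, $Y=(\beta,y)$, $Z=(\gamma,z)$, and use additive notation in $A$, so that $X-Z=(\alpha-\gamma,x/z)$. Put
$$
\langle X\rangle=\alpha(x),\qquad \langle X;Y\rangle=\alpha(y)\beta(x),\qquad 
\mathcal Ff(Y)=\int_A \frac{f(X)}{\langle X;Y\rangle}\,dX .
$$
The function $\varphi(X)=\alpha(1+x)$ is defined almost everywhere and has modulus one. Its Fourier transform $\tilde\varphi=\mathcal F\varphi$ is a tempered distribution.

The main theorem of Garoufalidis and Kashaev is the following.

**Theorem 1** ([GK, Theorem 3.3]). *The function $\varphi$ is a quantum dilogarithm. That is,*
$$\varphi(X)\varphi(-X)=\langle X\rangle\qquad(x\ne-1),\tag{1}$$
*and the pentagon identity holds, as an identity of tempered distributions on $A^2$, in both of its forms:*
$$\varphi(X)\varphi(Y)=\int_{A^3}\frac{\langle X-U;Y-W\rangle}{\langle U-V+W\rangle}\,\varphi(U)\varphi(V)\varphi(W)\,dU\,dV\,dW,\tag{2}$$
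$$\tilde\varphi(X)\tilde\varphi(Y)\langle X;Y\rangle=\int_A\tilde\varphi(X-Z)\tilde\varphi(Z)\tilde\varphi(Y-Z)\langle Z\rangle\,dZ.\tag{3}$$

Form (2) is the one in [GK, Definition 2.2]. The constant $\gamma_A$ in that definition equals $1$ for our measures. Form (3) is the one displayed in their theorem. We prove both, without assuming that they are equivalent.

### The improper integrals

In [GK] the integrals are understood improperly and distributionally. We make this precise as follows.

In (2), integrate over $E_n^3$, where $E_n$ is any increasing sequence of compact sets with union $A$, and let $n\to\infty$.

In (3), the product of the three distributions is a tensor product in the coordinates $(X-Z,Z,Y-Z)$, so it is well defined on $A^3$. Pair the integrand with $h(X,Y)\omega_n(Z)$, where $h$ is a test function and $\omega_n\to1$ is a cutoff. We allow any test functions $\omega_n(\gamma,z)=\chi_n(\gamma)\kappa_n(z)$ such that $0\le\kappa_n\le1$, $\kappa_n\to1$ pointwise, and
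$$k_n(r)=\int_{\hat B}\chi_n(\gamma)\gamma(r)\,d\gamma$$
is an *approximate identity*. This means that $k_n\ge0$, $\int k_n\to1$, and the supports of the $k_n$ shrink to $\{1\}$. For non-Archimedean $F$, one can simply restrict to characters of conductor exponent at most $n$ and to $|\log|z||\le n$.

Section 5 recovers the pointwise reading of (3) used in [GK].

### Angles

An angle is an element $a=(\dot a,\ddot a)$ of the group $\mathbb R\times B$. For angles with $a+b+c=(1,-1)$ and $\dot a,\dot b,\dot c\ge0$, put
$$
\Psi_{a,c}(X)=\frac{|\ddot ax|^{\dot c}\,|1-\ddot ax|^{\dot a-1}}{\alpha(\ddot c(1-\ddot ax))},\qquad
\bar\Psi_{a,c}(X)=\alpha\Big(\frac{1-x/\ddot a}{\ddot c}\Big)\,|x/\ddot a|^{\dot c}\,|1-x/\ddot a|^{\dot a-1}.
$$
These act on test functions by integrating over $\alpha$ first. The order matters only when $\dot a=0$.

**Theorem 2** ([GK, Theorems 4.4 and 4.5]). *These are tempered distributions, and*
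$$\Psi_{a,c}(-X)\langle X\rangle=\bar\Psi_{a,b}(X),\qquad \int_A\Psi_{a,c}(Y)\langle X-Y\rangle\,dY=\bar\Psi_{b,c}(X).\tag{4}$$
*If $\Psi_i=\Psi_{a_i,c_i}$ for $0\le i\le4$, and*
$$a_1=a_0+a_2,\quad a_3=a_2+a_4,\quad c_1=c_0+a_4,\quad c_3=a_0+c_4,\quad c_2=c_1+c_3,\tag{5}$$
*then, in the same sense as (3),*
$$\Psi_1(X)\Psi_3(Y)=\int_A\Psi_0(X-Z)\Psi_2(Z)\Psi_4(Y-Z)\langle X-Z;Y-Z\rangle\,dZ.\tag{6}$$

### Previous work

Quantum dilogarithms on locally compact abelian groups were introduced by Andersen and Kashaev [AK].

The proof of (3) in [GK], which its authors call formal, first computes $\tilde\varphi$ using the rule for the delta function of a function. It then integrates over $\gamma$ to obtain another such delta function, finds the zero of its argument, and computes the derivative there. Finally it checks that this derivative cancels against five norm factors. The passage between (2) and (3) is a further formal calculation. Identity (6) is proved by a separate, longer calculation of the same kind.

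The recent preprint [P], of which I have seen only excerpts, proves a Mellin transform of (6) for $F=\mathbb Q_p$ using Parseval's formula. I know of no proof for general $F$ other than that of [GK].

The five-cycle used below is due to Lyness [Ly] and goes back to Gauss's *pentagramma mirificum*. The classical five-term relation is well known as a limit of quantum pentagon identities [FK]. I take the formulation "$K^5$ is a scalar" from Goncharov's treatment of Faddeev's function [Go]; see [RW] for a finite analogue. Solutions of pentagon equations given by point transformations appear in [KS] and [BSV].

### What is new

The new observation is that, for this $\varphi$, the operator $K=\varphi\mathcal F$ is unitarily equivalent to substitution by the Lyness map, with no classical limit involved. Identity (2) is then $K^5=1$ written in terms of kernels. Identities (3) and (6) both follow from one measure-preserving substitution. No derivative is computed, and no norm factors have to be matched in Theorem 1. The argument also proves that the improper integrals converge as distributions on all of $A^2$, including the loci where the calculation in [GK] divides by zero.

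The application of these identities to 3-manifolds [GK, Section 5] relies on additional arguments, which are not revisited here.

### Standard facts used

We use the theorems of Fubini and Plancherel, dominated convergence, and the following properties of the Schwartz–Bruhat spaces $\mathcal S$ of test functions [Br, We].

- They are preserved by group automorphisms, partial Fourier transforms, and multiplication by bicharacters.
- A test function on $A^2$ is an absolutely convergent sum of products $f\otimes g$ of test functions. Hence strong convergence of contractions on $L^2(A)$ implies convergence of their kernels in $\mathcal S'(A^2)$.
- A test function on $B^m$ is *rapidly decreasing*: it is $O(\Lambda^{-N})$ for every $N$, where $\Lambda=1+\sum_i|\log|x_i||$.

Since $B$ is the product of a compact group with $\mathbb R$ or $\mathbb Z$, the function $\rho(x)=(1+|\log|x||)^{-2}$ is integrable on $B$.

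## 2. Two lemmas

**Lemma 1.** *The almost everywhere defined map $L(s,t)=(t,(1+t)/s)$ of $B^2$ preserves Haar measure, and $L^5=\mathrm{id}$.*

*Proof.* For fixed $t\ne-1$, the map $s\mapsto(1+t)/s$ is an inversion followed by a translation of $B$. So $L$ preserves measure, by Fubini. Iterating $L$ moves a pair of consecutive terms along the sequence
$$s,\quad t,\quad \frac{1+t}{s},\quad \frac{1+s+t}{st},\quad \frac{1+s}{t},\quad s,\quad t,\ \dots\qquad\square$$

Define the Fourier transform in the character variable, and its inverse, by
$$f^\flat(p,x)=\int_{\hat B}f(\alpha,x)\,\alpha(p)^{-1}d\alpha,\qquad f(\alpha,x)=\int_Bf^\flat(p,x)\,\alpha(p)\,dp .$$
The map $f\mapsto f^\flat$ is unitary from $L^2(A)$ onto $L^2(B^2)$, and takes $\mathcal S(A)$ onto $\mathcal S(B^2)$. On $A^m$ we apply it to each factor.

**Lemma 2.** *Let $Kf=\varphi\cdot\mathcal Ff$. Then $(Kf)^\flat=f^\flat\circ L$. In particular, $K^5=1$ on $L^2(A)$.*

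*Proof.* It suffices to take $f\in\mathcal S(A)$. By definition,
$$\mathcal Ff(\beta,y)=\int_Bf^\flat(y,x)\,\beta(1/x)\,dx,$$
so $(\mathcal Ff)^\flat(p,y)=f^\flat(y,1/p)$. Multiplication by $\beta(1+y)$ replaces $p$ by $p/(1+y)$. Thus $(Kf)^\flat(p,y)=f^\flat(y,(1+y)/p)$ for all $p$ and all $y\neq-1$. $\square$

## 3. Proof of Theorem 1

### The inversion relation

We have $\varphi(X)\varphi(-X)=\alpha\big((1+x)/(1+x^{-1})\big)=\alpha(x)$. This proves (1).

### The pentagon in form (2)

Rewrite $(\varphi\mathcal F)^5=1$ as
$$\varphi\,\mathcal F\,\varphi=\mathcal F^{-1}\varphi^{-1}\mathcal F^{-1}\varphi^{-1}\mathcal F^{-1}\varphi^{-1}\mathcal F^{-1}.$$
The left side has kernel $\varphi(X)\varphi(Y)/\langle X;Y\rangle$.

On the right, multiply each $\varphi^{-1}$ by the indicator function of $-E_n$. The resulting operators are contractions and converge strongly to the right side. Call the three integration variables $-W,-V,-U$, and use (1) in the form $1/\varphi(-U)=\varphi(U)/\langle U\rangle$. The kernels of these operators are
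$$\int_{E_n^3}\frac{\langle W;V\rangle\langle V;U\rangle}{\langle X;W\rangle\langle U;Y\rangle}\,
\frac{\varphi(U)\varphi(V)\varphi(W)}{\langle U\rangle\langle V\rangle\langle W\rangle}\,dU\,dV\,dW .$$
Since $\langle P+Q\rangle=\langle P\rangle\langle Q\rangle\langle P;Q\rangle$, this is the truncated right side of (2), divided by $\langle X;Y\rangle$. Letting $n\to\infty$ proves (2).

At this point $\varphi$ has been shown to satisfy the definition of a quantum dilogarithm.

### The pentagon in form (3)

For a test function $f$, Lemma 2 gives
$$(\tilde\varphi,f)=\int_AKf=\int_B(Kf)^\flat(1,s)\,ds=\int_Bf^\flat(s,1+s)\,ds.\tag{7}$$

Let $h\in\mathcal S(A^2)$ and $H=h^\flat$. Multiplying $h$ by $\langle X;Y\rangle$ changes $H(p,x;q,y)$ into $H(p/y,x;q/x,y)$. So the left side of (3), paired with $h$, is
$$J(H)=\int_{B^2}H\Big(\frac s{1+t},\,1+s;\ \frac t{1+s},\,1+t\Big)\,ds\,dt .$$

The truncated right side is the value of $\tilde\varphi^{\otimes3}$ on
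$$g(U,Z,W)=h(U+Z,W+Z)\langle Z\rangle\omega_n(Z).$$
To compute $g^\flat$, shift the character components of $U$ and $W$ by $-\gamma$. The $\gamma$-integral separates, and
$$g^\flat(u,x;v,z;w,y)=H(u,xz;w,yz)\,k_n(uwz/v)\,\kappa_n(z).\tag{8}$$
Put $\theta_n(v)=\kappa_n(1+v)$. By (7), the truncated right side is
$$J_n(H)=\int_{B^3}H\big(u,(1+u)(1+v);\,w,(1+w)(1+v)\big)\,k_n\Big(\frac{uw(1+v)}v\Big)\theta_n(v)\,du\,dv\,dw .$$
The next lemma therefore proves (3).

**Lemma 3.** *Let $H$ be continuous and rapidly decreasing, let $k_n$ be an approximate identity, and let $0\le\theta_n\le1$ tend to $1$ almost everywhere. Then $J_n(H)\to J(H)$.*

*Proof.* Substitute
$$u=\frac s{1+t},\qquad v=\frac{st}{1+s+t},\qquad w=\frac{rt}{1+s}.$$
This preserves Haar measure, because $(1/u,1/v)=L^2(s,t)$ and $r\mapsto w$ is a translation. Since $1+v=(1+s)(1+t)/(1+s+t)$, we get
$$J_n(H)=\int_{B^3}H\Big(\frac s{1+t},\,1+s;\ \frac{rt}{1+s},\,(1+t)\frac{1+s+rt}{1+s+t}\Big)k_n(r)\,\theta_n(v)\,dr\,ds\,dt .$$
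For almost every $(s,t)$, the integral over $r$ tends to the integrand of $J(H)$.

The first argument of $H$ is $u$, and the product of the next two is $rt$. So, for large $n$, the integral over $r$ is bounded by $C\rho(u)\rho(t)$. This bound is integrable because $(t,1/u)=L(s,t)$. Dominated convergence finishes the proof of the lemma, and of Theorem 1. $\square$

## 4. Proof of Theorem 2

Parametrize the line $\xi+\eta=1$ by
$$\xi=\frac1{1+s},\qquad\eta=\frac s{1+s}.$$
We have $1/\xi=1+s$ and $1/\eta=1+1/s$. Invariance of $d_F$ under addition, and of the Haar measure of $B$ under inversion, give
$$d\xi=|\eta|\,ds,\qquad d\eta=|\xi|\,ds.\tag{9}$$
Hence, with the weight $m=|\eta|^{\dot a}|\xi|^{\dot c}$,
$$(\Psi_{a,c},f)=\int_Bf^\flat(\ddot c\eta,\ \xi/\ddot a)\,m\,ds,\qquad
(\bar\Psi_{a,c},f)=\int_Bf^\flat(\ddot c/\eta,\ \ddot a\xi)\,m\,ds.\tag{10}$$
These functionals are tempered. Indeed, $m\,ds\le(1+|\eta|+|\xi|)\,ds=ds+d\xi+d\eta$, and the test function decreases rapidly in each of $\xi$, $\eta$ and $s=\eta/\xi$.

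### The symmetries

Pairing the two left sides of (4) with $f$ gives $(\Psi_{a,c},g)$, where respectively
$$g(X)=f(-X)\langle X\rangle,\qquad g(Y)=\int_A f(X)\langle X-Y\rangle\,dX.$$
Directly from the definition of $\flat$, the function $g^\flat(p,x)$ equals $f^\flat(x/p,1/x)$ in the first case and $f^\flat(p,x/p)$ in the second.

In (10), use the corresponding involution of the line $\xi+\eta=1$:
$$(\eta',\xi')=(-\eta/\xi,\ 1/\xi),\qquad\text{or}\qquad(\eta',\xi')=(1/\eta,\ -\xi/\eta).$$
The new parameter $s'=\eta'/\xi'$ is $-\eta$ or $-1/\xi$. By (9) and $\dot a+\dot b+\dot c=1$, the measure $m\,ds$ becomes $|\eta'|^{\dot a}|\xi'|^{\dot b}ds'$ or $|\eta'|^{\dot b}|\xi'|^{\dot c}ds'$. Since $\ddot a\ddot b\ddot c=-1$, the arguments of $f^\flat$ become $(\ddot b/\eta',\ddot a\xi')$ or $(\ddot c/\eta',\ddot b\xi')$. This proves (4).

### The pentagon

The angles can be absorbed into the test function. Put $g(U,Z,W)=h(U+Z,W+Z)\langle U;W\rangle\omega_n(Z)$. As in (8),
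$$g^\flat(p_0,x_0;p_2,x_2;p_4,x_4)=h^\flat\Big(\frac{p_0}{x_4},x_0x_2;\frac{p_4}{x_0},x_2x_4\Big)\,k_n\Big(\frac{p_0p_4}{x_0x_4p_2}\Big)\kappa_n(x_2).$$
Apply (10) to $\Psi_0,\Psi_2,\Psi_4$, using parameters $u,v,w$ for the points $(\eta_i,\xi_i)$, $i=0,2,4$. Define
$$\eta_1=\frac{\eta_0}{\xi_4},\quad \xi_1=\xi_0\xi_2,\quad \eta_3=\frac{\eta_4}{\xi_0},\quad \xi_3=\xi_2\xi_4,\quad r=\frac{\eta_1\eta_3}{\eta_2}=\frac{uw(1+v)}v,$$
and put $m_i=|\eta_i|^{\dot a_i}|\xi_i|^{\dot c_i}$. By the $B$-components of (5), the truncated right side of (6), paired with $h$, is
$$\int_{B^3}h^\flat(\ddot c_1\eta_1,\xi_1/\ddot a_1;\ \ddot c_3\eta_3,\xi_3/\ddot a_3)\;m_0m_2m_4\;k_n(r)\,\kappa_n(\xi_2/\ddot a_2)\,du\,dv\,dw.\tag{11}$$
By the real components of (5), comparing exponents gives
$$m_0m_2m_4=m_1m_3\,|r|^{-\dot a_2}.$$

The four arguments of $H$ in $J_n(H)$ are $(u,1/\xi_1;w,1/\xi_3)$. They are related to $(\eta_1,\xi_1;\eta_3,\xi_3)$ by an automorphism of $B^4$, because
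$$\eta_1=u\xi_1/\xi_3,\qquad\eta_3=w\xi_3/\xi_1.$$
Let $H$ be the product of $m_1m_3$ and the factor $h^\flat$ in (11), expressed in those four arguments. Then (11) is $J_n(H)$ for the approximate identity $k_n(r)|r|^{-\dot a_2}$ and $\theta_n(v)=\kappa_n(\xi_2/\ddot a_2)$.

At the arguments appearing in $J(H)$, we have
$$(\eta_1,\xi_1;\eta_3,\xi_3)=\Big(\frac s{1+s},\frac1{1+s};\frac t{1+t},\frac1{1+t}\Big).$$
So $J(H)=(\Psi_1\otimes\Psi_3,h)$, by (10). Lemma 3 now proves (6) whenever $h^\flat$ is continuous and compactly supported. In particular, (6) holds on a dense space of test functions.

### Convergence on all test functions

It suffices to bound (11), uniformly for large $n$, with $h^\flat$ replaced by $\Lambda^{-4}$. Indeed, for any test function, the region $\Lambda>T$ then contributes $O(1/T)$ uniformly in $n$, and the compactly supported case applies to the rest.

By (5),
$$m_0m_2m_4=|\eta_0\xi_2|^{\dot a_0}|\xi_0\xi_2|^{\dot c_0}|\eta_4\xi_2|^{\dot a_4}|\xi_4\xi_2|^{\dot c_4}|\eta_2|^{\dot a_2}.$$
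The exponents are nonnegative and sum to $\dot a_2+\dot c_2\le1$. Also $|\eta_i|\le2(1+|\xi_i|)$ for $i=0,2,4$. Therefore
$$m_0m_2m_4\le C\,\big(1+|\xi_2|+|\xi_0\xi_2|+|\xi_4\xi_2|\big).$$
By (9) and translation invariance, each of these four terms times $du\,dv\,dw$ is a Haar measure $dP\,dQ\,dr$. The respective pairs $(P,Q)$ are
$$\big(u,\ w/(r\xi_1)\big),\qquad (u,w),\qquad(\eta_0\xi_2,\ \eta_2),\qquad(\eta_4\xi_2,\ \eta_2).$$
Here $w/(r\xi_1)=v(1+u)/u$, $\eta_0\xi_2=u\xi_1$, $\eta_4\xi_2=w\xi_3$ and $\eta_2=uw/r$.

Thus each $P$ and $Q$ is a Laurent monomial in $r$ and the arguments of $h^\flat$. For $r$ near $1$ this gives $\Lambda^{-4}\le C\rho(P)\rho(Q)$. Each term therefore contributes at most $C\|\rho\|_1^2\int k_n$, which is bounded. This proves Theorem 2. $\square$

## 5. The pointwise reading

By (7), on $x\ne1$ the distribution $\tilde\varphi$ is the continuous function $\alpha(x-1)^{-1}|1-1/x|^{-1}$. So Theorem 1 identifies the right side of (3) with a continuous function on all of $\{x\ne1,\ y\ne1\}$.

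In [GK], one instead fixes $X$ and $Y$, integrates over $\gamma$ to get a delta function, and then integrates over $z$. That calculation requires $x\ne1$, $y\ne1$ and $x+y\ne1$. Its conclusion also follows from our proof.

Fix such a pair $(x,y)$. In $J_n$ put $v=z-1$, $u=x/z-1$ and $w=y/z-1$. The argument of $k_n$ becomes
$$R(z)=1+\frac{xy-(x+y-1)z}{z(z-1)}.$$
The function $R-1$ has a single zero $z_*$, which is simple and lies outside $\{0,1,x,y\}$. Hold $\kappa_n=\kappa$ fixed, compactly supported and equal to $1$ near $z_*$.

Near the chosen $(x,y)$, and for large $n$, the truncated right side of (3) is a function
$$\int_B k_n(R(z))\,\Phi(X,Y,z)\,dz.$$
The integrand is supported near $z_*$, where $\Phi$ is bounded and continuous. Since $R$ is a local coordinate there, these functions converge boundedly to a continuous function of $(X,Y)$. This limit is the delta-function integral of [GK].

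The proof of Lemma 3 shows that the distributional limit on this neighbourhood is still the left side of (3), because the only change is a factor $\kappa(1+v)=\kappa(z_*)=1$. Continuous functions that agree as distributions agree everywhere, so the pointwise identity follows.

The same argument applies to (6), with $x,y,z$ replaced by the reciprocals of $\ddot a_1x,\ddot a_3y,\ddot a_2z$.

When $x+y=1$, the function $R-1$ has no zero, and the pointwise delta rule would give $0$. On that locus (3) must be read distributionally, as in Theorem 1.
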